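\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sharp Lyapunov and Bonnesen inequalities]
{Sharp Lyapunov and Bonnesen Inequalities for Convex Domains in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least perimeter of a set of given volume inside a convex domain of $\R^N$ of
given inner radius. This gives the sharp form of Bonnesen's inequality in every dimension.
The extremal convex bodies are drops of constant mean curvature pressed between two
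parallel hyperplanes.

As a consequence, we obtain the best constants in two Lyapunov inequalities involving the
inner radius: for the $1$-Laplacian with weights in $L^s$, and for the Laplacian with
exponentially integrable weights. Explicit eigenvalue bounds for the $p$-Laplacian follow.
\end{abstract}

\maketitle

\section{Introduction}

A weight cannot make a solution of $u''+w(t)u=0$ vanish twice on a short interval unless
it is large. The inequality of Lyapunov and Borg \cite{Borg} says how large: if a
nontrivial solution vanishes at $0$ and $L$, then
$$ \frac4L\le\int_0^L|w(t)|\,dt, $$
and the constant $4$ is optimal.

De N\'apoli and Pinasco \cite{DP} showed that in several variables the role of $L$ can be
played by the inner radius $r_\Omega$, the supremum of the radii of the balls contained in
$\Omega$. They studied the problem
\begin{equation}\label{main}
\left\{\begin{array}{rcll}
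-\Delta_pu&=&w(x)|u|^{p-2}u&\hbox{ in }\Omega,\\
u&=&0&\hbox{ on }\partial\Omega,
\end{array}\right.
\end{equation}
and found necessary conditions for a nontrivial solution of the form
\begin{equation}\label{dp}
\frac{C}{r_\Omega^{\,p-N/s}}\le\|w\|_{L^s(\Omega)}.
\end{equation}
Their constants come from the inequalities of Morrey, Hardy and Sobolev. For $p<N$ some
restriction on $\Omega$ is needed, and convexity is enough. For convex domains and
$s=\infty$, the theorem of Hersch and Protter says that the best constant is the one of a
slab, see \cite{He,Pr,Br1}. For finite $s$ there are estimates in \cite{BM}, and in
\cite{Br2} for $p=1$, but the problem is of a different nature, since the extremal
functions of a slab no longer depend on a single variable.

The geometric question behind \eqref{dp} is an old one: how small can the perimeter $P(E)$
of a convex body be, given its volume $|E|$ and its inner radius $r$? In the plane the
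answer is due to Bonnesen.

\begin{thm}[Bonnesen, \cite{Bon}]
Every convex body $E\subset\R^2$ of inner radius $r$ satisfies $rP(E)\ge|E|+\pi r^2$.
Equality holds for the convex hull of two discs of radius $r$.
\end{thm}

In higher dimensions, Wills \cite{Wi} conjectured that
\begin{equation}\label{wills}
rP(E)\ge|E|+(N-1)\omega_Nr^N,
\end{equation}
where $\omega_N$ is the volume of the unit ball. This was proved by Bokowski \cite{Bok} and
Diskant \cite{Di}, and refined by Osserman \cite{Os}, Sangwine-Yager \cite{SY} and Brannen
\cite{Bra}. As far as we know, these refinements leave open the value of the least
perimeter.

\bigskip

Our purpose is to determine this value in every dimension, for arbitrary subsets of a
convex domain, and to deduce sharp Lyapunov inequalities from it. The difficulty is that a
convex set of inner radius $r$ need not fit in a slab of width $2r$, as a simplex shows,
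and the usual symmetrizations may increase the inner radius.

We will use the following notation. For a convex body $E$ of class $C^{1,1}$, the mean
curvature $H$ is the \emph{sum} of the principal curvatures, and
$$ M(E)=\int_{\partial E}H\,dS. $$
The Steiner point $z(E)$ is the average, over $\nu\in S^{N-1}$, of the boundary point with
outer normal $\nu$, and $h_E$ is the support function. Both $M$, which is a multiple of a
mixed volume, and $z$ are continuous in the Hausdorff metric. We refer to \cite{Sch} for
the standard facts on convex bodies.

\section{Statement of the results and organization of the paper}

Throughout, $N\ge3$ and $k=N-2$. We begin with the extremal bodies. For $F\ge0$ and
$0<\sigma\le1$, let $\rho=\rho_F(\sigma)\ge(k+1)\sigma$ be the positive root of
\begin{equation}\label{rho}
\frac{\rho^{k+1}}{k+1}-\sigma\rho^k=F,
\qquad\hbox{and let}\qquad \kappa_F(\sigma)=1-\frac{k\sigma}{\rho_F(\sigma)}.
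\end{equation}
The \emph{pancake} $\Pi_F\subset\R^{N-1}\times\R$ is the convex body bounded by the rim
$$ |x'|=\rho_F(\sin\alpha),\qquad
x_N=\int_\alpha^{\pi/2}\frac{\sin\beta}{\kappa_F(\sin\beta)}\,d\beta,\qquad 0<\alpha<\pi, $$
and by two horizontal discs. The rim is a piece of a Delaunay nodoid with $H=1$, as for a
drop between two plates \cite{Vo}, and $\Pi_0$ is a ball. The inner radius and the volume of
$\Pi_F$ are
$$ r(F)=\int_0^{\pi/2}\frac{\sin\alpha}{\kappa_F}\,d\alpha,\qquad
|\Pi_F|=2\omega_{N-1}\int_0^{\pi/2}\frac{\rho_F^{k+1}\sin\alpha}{\kappa_F}\,d\alpha, $$
with $\rho_F$ and $\kappa_F$ evaluated at $\sin\alpha$. By Lemma \ref{pan} below,
$|\Pi_F|/r(F)^N$ increases from $\omega_N$ to $\infty$. Hence, we can define
$$ I(V)=N\omega_N^{1/N}V^{1-1/N}\quad\hbox{for }V\le\omega_N,\qquad
I\Big(\frac{|\Pi_F|}{r(F)^N}\Big)=\frac{P(\Pi_F)}{r(F)^{N-1}}, $$
and
$$ \Lambda_{N,s}=\min_{V>0}\frac{I(V)}{V^{1-1/s}},\qquad N<s<\infty. $$

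Our main result is the following Bonnesen inequality.

\begin{thm}\label{bon}
Let $\Omega\subset\R^N$ be a convex set with inner radius $r\in(0,\infty)$. Then every set
$E\subset\Omega$ of finite measure satisfies
\begin{equation}\label{bonineq}
P(E)\ge r^{N-1}\,I\Big(\frac{|E|}{r^N}\Big).
\end{equation}
If $E$ is a convex body, equality holds if and only if $E$ is a ball, or is similar to a
pancake and has inner radius $r$.
\end{thm}

The case $E=\Omega$ answers the question of the Introduction. The proof rests on a theorem
about bodies of bounded mean curvature, which we prove in Section \ref{sball}.

\begin{thm}\label{ball}
Let $F>0$, and let $E$ be a convex body of class $C^{1,1}$ with
$$ H\le1\ \hbox{ a.e.},\qquad M(E)\le M(\Pi_F). $$
Then $E$ contains the closed ball with center $z(E)$ and radius $r(F)$. If this ball meets
$\partial E$, then $E$ is congruent to $\Pi_F$.
\end{thm}

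In Section \ref{sone} we prove Theorem \ref{bon}, and apply it to problem \eqref{main} with
$p=1$. Following \cite{KS}, a solution is then a function $u\in BV(\R^N)$ vanishing outside
$\Omega$ such that, for some measurable selection $\xi\in\operatorname{sign}(u)$, the
function $w\xi$ is a subgradient at $u$ of the total variation on this class of functions.
By homogeneity, $|Du|(\R^N)=\int w|u|$.

\begin{thm}\label{lyap1}
Let $\Omega$ be a bounded convex domain, $N<s<\infty$, and $w\in L^s(\Omega)$. If
\eqref{main} with $p=1$ has a nontrivial solution, then
$$ \frac{\Lambda_{N,s}}{r_\Omega^{\,1-N/s}}\le\|w\|_{L^s(\Omega)}. $$
\end{thm}

Section \ref{sp} deals with $p>1$. Since Theorem \ref{bon} holds in all dimensions, we can
use it in $\Omega\times\R^m$ and let $m\to\infty$. This yields a sharp inequality for the
Laplacian, whose constant is given by a one dimensional problem. For $t>0$ let
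$$ \mathcal E_t(u)=t\int|\nabla u|^2-\int u^2\log u^2,\qquad
\gamma(t,r)=\inf\{\mathcal E_t(v):v\in H^1_0(-r,r),\ \|v\|_2=1\}. $$

\begin{thm}\label{lyap2}
Let $\Omega$ be a bounded convex domain, and let $u\in H^1_0(\Omega)$ be a nontrivial
solution of $-\Delta u=wu$, with $wu^2\in L^1(\Omega)$. Then, for every $t>0$,
$$ (\pi e^2t)^{\frac{N-1}2}\,e^{\gamma(t,r_\Omega)}\le\int_\Omega e^{tw(x)}\,dx. $$
\end{thm}

We also get an explicit constant in \eqref{dp} for all $p$, including $p=N$.

\begin{cor}\label{cor}
Let $\Omega$ be a bounded convex domain, $1<p<\infty$, and $\max\{1,N/p\}<s<\infty$. If
\eqref{main} has a nontrivial solution in $W^{1,p}_0(\Omega)$, then \eqref{dp} holds with
$$ C=\Big(\frac{s-1}{ps-1}\,\Lambda_{N,ps}\Big)^p. $$
\end{cor}

In Section \ref{sapp} we turn to eigenvalues, compare with earlier bounds, and prove:

\begin{prop}\label{opt}
The constants in Theorems \ref{lyap1} and \ref{lyap2} are optimal, for every value of $s$,
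$t$ and $r_\Omega$.
\end{prop}

\begin{rem}
We do not determine the best constant in \eqref{dp} when $p>1$ and $s<\infty$.
\end{rem}

The Appendix contains an auxiliary result, which reduces Theorem \ref{bon} to convex sets $E$.

\section{Bodies of bounded mean curvature}\label{sball}

\subsection{Pancakes}
A dot denotes the derivative with respect to $\sigma$. From \eqref{rho},
$$ \dot\rho_F=\frac1{\kappa_F},\qquad \partial_F\rho_F>0,\qquad \frac1{k+1}\le\kappa_F\le1. $$
So, the outer normal of the rim makes an angle $\alpha$ with the axis. With
$\sigma=\sin\alpha$, the principal curvatures are $\kappa_F$, and $\sigma/\rho_F$ with
multiplicity $k$. In particular, $H=1$ on the rim, and
$$ M(\Pi_F)=2|S^k|\int_0^{\pi/2}\frac{\rho_F^k}{\kappa_F}\,d\alpha. $$

\begin{lemma}\label{pan}
For $F>0$, the derivative of $r(F)$ is negative, and those of $|\Pi_F|$ and $M(\Pi_F)$ are
positive. As $V\to\infty$,
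\begin{equation}\label{asym}
I(V)=V+\Big(\frac\pi2+o(1)\Big)|S^{N-2}|\Big(\frac V{2\omega_{N-1}}\Big)^{\frac{N-2}{N-1}}.
\end{equation}
Moreover, let $F>0$, $h=r(F)$, $\Pi=h^{-1}\Pi_F$, and $V=|\Pi|$. Then
\begin{equation}\label{panid}
I'(V)=h,\qquad (N-1)I(V)-M(\Pi)=h\,\big(NV-I(V)\big).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\sigma$, the derivative of $\rho^j/(1-k\sigma/\rho)$ with respect to $\rho$ has
the sign of $j\rho-(j+1)k\sigma$. Since $\rho_F>(k+1)\sigma$, it is negative for $j=0$ and
positive for $j\ge k$. This proves the first claim. By the divergence theorem,
$$ r(F)P(\Pi_F)-|\Pi_F|
=2|S^k|\int_0^{\pi/2}\big(r(F)-x_N\cos\alpha\big)\frac{\rho_F^k}{\kappa_F}\,d\alpha. $$
When $F\to\infty$, $\rho_F\to\infty$ with bounded oscillation, so that $\kappa_F\to1$,
$r(F)\to1$ and $x_N\to\cos\alpha$. This gives \eqref{asym}.

The bodies $\Pi$ depend smoothly on $V$, their discs stay in the planes $x_N=\pm1$, and
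$H=h$ on their rims. Hence $I'=h$, by the first variation formulas. If $a$ is the area of
the two discs, then $M(\Pi)=h(I-a)$, while Minkowski's formula gives
$(N-1)I=\int H\,x\cdot\nu=h(NV-a)$. We subtract these identities.
\end{proof}

\subsection{A comparison along the Gauss map}
Let $E$ be a smooth convex body with positive curvatures and $H\le1$, and fix a unit vector
$e$. We parametrize $\partial E$ by its outer normal
$$ \nu=\cos\alpha\;e+\sin\alpha\;\vartheta,\qquad
0<\alpha<\pi,\quad\vartheta\in S^k\subset e^\perp. $$
Let $\sigma=\sin\alpha$ and $\tau=\partial_\alpha\nu$, and let $\av{\cdot}$ be the average
in $\vartheta$. In an orthonormal basis starting with $\tau$, we write the shape operator as
$$ A=\begin{pmatrix}\kappa&v^T\\ v&A'\end{pmatrix},\qquad K=\det A,\qquad
\mu=\frac{\tr A'}k,\qquad q=\kappa\mu-\frac{|v|^2}k. $$
Then $\kappa+k\mu\le1$ and $dS=K^{-1}\sigma^kd\alpha\,d\vartheta$. On each of the two
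hemispheres $\alpha\le\pi/2$ and $\alpha\ge\pi/2$, we regard
$$ L=\sigma^k\av{\kappa/K},\qquad Q=\sigma^{k-1}\av{q/K} $$
as functions of $\sigma\in(0,1]$. For the rim of a pancake with axis $e$, they would be
$\rho_F^k$ and $\rho_F^{k-1}$.

\begin{lemma}\label{ode}
On each hemisphere,
\begin{equation}\label{dots}
\dot L=k\sigma^{k-1}\av{\frac\mu K},\qquad
\dot Q=\frac{\sigma^{k-2}}k\av{\frac{(\tr A')^2-|A'|^2}K}.
\end{equation}
Moreover, $L(1)\ge k^k$ and $Q(1)\ge L(1)^{(k-1)/k}$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(0,\pi)$. The covariant derivative of $Y=\zeta(\alpha)\tau$ on the
sphere is the diagonal matrix $(\zeta',\zeta\cot\alpha,\dots,\zeta\cot\alpha)$. Let us view
$Y$ as a tangent field on $\partial E$. By Codazzi's equations $H\,\mathrm{Id}-A$ is
divergence free, so
\begin{align*}
\dv Y&=\zeta'\kappa+k\mu\,\zeta\cot\alpha,\\
\dv(HY-AY)&=kq\,\frac{(\zeta\sin\alpha)'}{\sin\alpha}
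+\big((\tr A')^2-|A'|^2\big)\zeta\cot\alpha.
\end{align*}
Both expressions integrate to zero on $\partial E$, and \eqref{dots} follows.

The support function of the projection of $E$ on $e^\perp$ is the restriction of $h_E$.
Hence its radii of curvature are the eigenvalues of the lower $k\times k$ block of $A^{-1}$
at $\alpha=\pi/2$. By Jacobi's formula for complementary minors, their product is
$\kappa/K$, and their elementary symmetric function of order $k-1$ is $kq/K$. Thus
$Q(1)^k\ge L(1)^{k-1}$ is Minkowski's inequality between the total mean curvature and the
perimeter of the projection (for $k=1$, simply $Q=1$). Finally, $K\le\kappa\det A'$ gives
$\kappa/K\ge\mu^{-k}>k^k$.
\end{proof}

\begin{lemma}\label{comp}
Let $F>0$. If $L(1)\le\rho_F(1)^k$, then $L\le\rho_F^k$ on both hemispheres. If
$L(1)=\rho_F(1)^k$, then also $M(E)\ge M(\Pi_F)$.
\end{lemma}

\begin{proof}
Let $\mu_F=\sigma/\rho_F$. The convex function $\mu/(1-k\mu)$ lies above its tangent at
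$\mu_F$, so
$$ \frac\mu\kappa\ge\frac\mu{1-k\mu}\ge\frac{\mu-k\mu_F^2}{\kappa_F^2}. $$
We multiply by $\sigma^{k-1}\kappa/K$, average, and use $\kappa\mu\ge q$, to get
\begin{equation}\label{i1}
\dot L\ge\frac k{\kappa_F^2}\Big(Q-\frac{k\mu_F^2}\sigma L\Big).
\end{equation}
Also, $(\tr A')^2-|A'|^2\le k(k-1)\mu^2$ and $k\mu^2\le\mu-\kappa\mu\le\mu-q$. Hence,
\begin{equation}\label{i2}
\dot Q\le\frac{k-1}{k\sigma}\Big(\frac{\dot L}k-Q\Big).
\end{equation}
The pair $(\rho_F^k,\rho_F^{k-1})$ satisfies \eqref{i1} and \eqref{i2} with equality. Let
$$ l=\rho_F^k-L,\qquad \Theta=Q-\rho_F^{k-1}+\frac{k-1}{k^2\sigma}\,l. $$
After subtracting, the term $\dot l$ cancels in the second inequality, and we obtain
$$ -\dot l\ge\frac k{\kappa_F^2}\,\Theta+c(\sigma)\,l,\qquad
-\dot\Theta\ge\frac{k-1}{k\sigma}\,\Theta+\frac{k-1}{k^3\sigma^2}\,l, $$
with $c$ continuous on $(0,1]$. The off-diagonal coefficients are nonnegative, so this
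system preserves nonnegativity as $\sigma$ decreases.

Let us check the initial values. We have $L(1)=a^k$ with $k\le a\le\rho_F(1)$, so
$l(1)\ge0$. The function $\chi(t)=t^{k-1}-(k-1)t^k/k^2$ is nonincreasing for $t\ge k$, and
Lemma \ref{ode} gives $\Theta(1)\ge\chi(a)-\chi(\rho_F(1))\ge0$. Therefore $l\ge0$ on
$(0,1]$.

By \eqref{dots}, $M(E)=|S^k|\int_0^\pi(L+\sigma\dot L)\,d\alpha$, and the same formula holds
for $\Pi_F$ with $\rho_F^k$ in place of $L$. If $l(1)=0$, then $l=O(1-\sigma)$, and each
hemisphere contributes to $(M(E)-M(\Pi_F))/|S^k|$ the amount
$$ -\int_0^1\frac{l+\sigma\dot l}{\sqrt{1-\sigma^2}}\,d\sigma
=\int_0^1\frac{\sigma^2\,l}{(1-\sigma^2)^{3/2}}\,d\sigma\ge0. $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
Suppose first that $E$ is smooth with positive curvatures, and fix $e$. If
$L(1)>\rho_F(1)^k$, then $L(1)=\rho_{F'}(1)^k$ for some $F'>F$, and Lemmas \ref{comp} and
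\ref{pan} give $M(E)\ge M(\Pi_{F'})>M(\Pi_F)$, which is excluded. So, by Lemma \ref{comp},
\begin{equation}\label{mean}
\av{\kappa/K}\le(\rho_F/\sigma)^k\qquad\hbox{for }0<\alpha<\pi.
\end{equation}

The boundary point $x(\nu)$ satisfies
$\partial_\alpha(x\cdot e)=-\sin\alpha\,(A^{-1})_{\tau\tau}$. Let $\beta(\alpha)$ be the
fraction of the sphere at an angle greater than $\alpha$ from $e$. By Fubini's theorem,
\begin{equation}\label{depth}
h_E(e)-z(E)\cdot e=\int_0^\pi\beta(\alpha)\sin\alpha\av{(A^{-1})_{\tau\tau}}d\alpha.
\end{equation}
Let $\Gamma(x)=(1-kx^{-1/k})^{-1}$, which is decreasing and strictly convex for $x>k^k$.
Since $\mu^k\ge\det A'\ge K/\kappa$, we have
\begin{equation}\label{chain}
(A^{-1})_{\tau\tau}\ge\frac1\kappa\ge\frac1{1-k\mu}\ge\Gamma(\kappa/K)\ge T_\alpha(\kappa/K),
\end{equation}
where $T_\alpha$ is the tangent line of $\Gamma$ at $(\rho_F/\sigma)^k$. By \eqref{mean},
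$\av{T_\alpha(\kappa/K)}\ge1/\kappa_F$. As $\beta(\alpha)+\beta(\pi-\alpha)=1$, the integral
in \eqref{depth} is at least $r(F)$. Since $e$ is arbitrary, $E$ contains the ball.

In the general case, let $d$ be the signed distance to $\partial E$, negative inside. It is
convex, it is $C^{1,1}$ near $\partial E$, and there $\Delta d\le1+O(|d|)$. For a mollifier
$\eta_\delta$, the bodies $\{d*\eta_\delta+\delta|x|^2\le0\}$ are smooth, with positive
curvatures and $H\le1+o(1)$. After slight dilations we get smooth bodies $E_j\to E$ which
satisfy the hypotheses with some $F_j\to F$. The inclusion passes to the limit.

Suppose now that $h_E(e)-z(E)\cdot e=r(F)$ for some $e$, and place $\Pi_F$ with axis $e$.
By \eqref{depth} for $E_j$, along a subsequence the difference between the two ends of
\eqref{chain} tends to zero for a.e.\ $\nu$. By strict convexity,
$\kappa/K\to(\rho_F/\sigma)^k$, and then $\kappa\to\kappa_F$. The matrices $A$ are bounded,
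and each limit point is positive definite and gives equality throughout \eqref{chain}. This
forces $v=0$ and $A'=(\sigma/\rho_F)\mathrm{Id}$. Hence $D^2h_{E_j}\to D^2h_{\Pi_F}$ a.e.\
in $\R^N$.

The measure $D^2h_{\Pi_F}$ has no singular part, because $h_{\Pi_F}$ is convex and smooth
outside a line, and $N\ge3$. By Fatou's lemma, $h_E-h_{\Pi_F}$ is convex. Thus
$E=\Pi_F+G$ for some compact convex set $G$. If $G$ were not a point, we would have
$M(E)>M(\Pi_F)$.
\end{proof}

\section{Lyapunov's inequality for $p=1$}\label{sone}

We minimize the quotient of the two sides of \eqref{bonineq} over all volumes at once, as
in Lawlor's method of unification \cite{La}. The optimality conditions turn out to be the
hypotheses of Theorem \ref{ball}.

\begin{proof}[Proof of Theorem \ref{bon}]
We can take $r=1$. Let $\theta\le1$ be the infimum of $P(E)/I(|E|)$ over the convex bodies
of inner radius at most $1$. By Proposition \ref{convex} in the Appendix,
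\begin{equation}\label{theta}
P(E')\ge\theta I(|E'|)
\end{equation}
for every bounded subset $E'$ of a convex set of inner radius at most $1$. Intersecting with
large balls, we can replace boundedness by finite measure. We must show that $\theta=1$.

If $\theta<1$, the infimum is attained. Indeed, along a minimizing sequence the volumes
exceed $\omega_N$ by the isoperimetric inequality, and they are bounded because of
\eqref{wills} and \eqref{asym}. Then the perimeters and the diameters are bounded, and
Blaschke's selection theorem gives a minimizer, whose volume again exceeds $\omega_N$.

So both assertions will follow from this claim: \emph{a convex minimizer $E$ with volume
$V>\omega_N$ is congruent to the body $\Pi$ of Lemma \ref{pan} with the same volume.} Let
$h=I'(V)$, and write $I=I(V)$.

Locally, $E$ is the epigraph of a Lipschitz convex function $g$. We replace $g$ by
$g+t\zeta$, with $\zeta\ge0$ smooth and compactly supported, and differentiate
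\eqref{theta} at $t=0^+$. Together with convexity, this gives
$$ 0\le\dv\frac{\nabla g}{\sqrt{1+|\nabla g|^2}}\le\theta h $$
in the sense of distributions. By the method of difference quotients, $g\in W^{2,2}_{loc}$.
Since $D^2g\ge0$, the same inequality bounds $D^2g$. Hence $E$ is of class $C^{1,1}$, and
$H\le h$.

Next, the inner parallel body $E_{-t}$, dilated by $(1-t)^{-1}$, has inner radius at most
$1$. At $t=0$, the derivatives of its volume and perimeter are $NV-P(E)$ and
$(N-1)P(E)-M(E)$. By minimality,
$$ (N-1)P(E)-M(E)\ge\theta h\,\big(NV-P(E)\big). $$
We insert $P(E)=\theta I$ and use \eqref{panid}, to get
$$ M(E)\le\theta M(\Pi)-\theta(1-\theta)hI\le M(\Pi). $$
Therefore, Theorem \ref{ball} applies to $hE$ and $\Pi_F=h\Pi$. It shows that $E$ contains
the unit ball centered at $z(E)$. This ball meets $\partial E$, because the inner radius is
at most $1$. So $E$ is congruent to $\Pi$, as claimed.
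\end{proof}

\begin{proof}[Proof of Theorem \ref{lyap1}]
Let $v\in BV(\R^N)$ vanish outside $\Omega$, and let $s'=s/(s-1)$. By the coarea formula,
Theorem \ref{bon}, and Minkowski's integral inequality,
\begin{equation}\label{sob}
|Dv|(\R^N)\ge\frac{\Lambda_{N,s}}{r_\Omega^{\,1-N/s}}\int_0^\infty|\{|v|>t\}|^{1/s'}dt
\ge\frac{\Lambda_{N,s}}{r_\Omega^{\,1-N/s}}\,\|v\|_{s'}.
\end{equation}
For a solution, $|Du|(\R^N)=\int w|u|\le\|w\|_s\|u\|_{s'}$, and we divide by $\|u\|_{s'}$.
\end{proof}

\section{Lyapunov-type inequalities for $p>1$}\label{sp}

The idea of reaching a logarithmic Sobolev inequality through a limit in the dimension goes
back at least to Beckner and Pearson \cite{BP}.

\begin{proof}[Proof of Theorem \ref{lyap2}]
Let $r=r_\Omega$ and $c_t=\frac{N-1}2\log(\pi e^2t)$. We will show that
\begin{equation}\label{lsi}
\mathcal E_t(u)\ge c_t+\gamma(t,r)\qquad\hbox{for }u\in H^1_0(\Omega),\ \|u\|_2=1.
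\end{equation}
This is enough, since for a normalized solution Jensen's inequality gives
$$ \mathcal E_t(u)=\int u^2(tw-\log u^2)\le\log\int_\Omega e^{tw}. $$

By density, we can take $u\in C_c^\infty(\Omega)$. Let $g=u^2$, $\ell=\sqrt{mt/2}$,
$b=m/\ell$, and
$$ E_m=\{(x,z)\in\Omega\times\R^m:|z|<\ell\,g(x)^{1/m}\}. $$
This set has volume $V=\omega_m\ell^m$. As $m\to\infty$,
$$ \frac{P(E_m)}{bV}=\int\sqrt{g^{2-2/m}+b^{-2}|\nabla g|^2}
\le\int g^{1-1/m}+\frac tm\int g^{1/m}|\nabla u|^2=1+\frac{\mathcal E_t(u)+o(1)}m. $$
The inner radius of $\Omega\times\R^m$ is $r$. By Theorem \ref{bon}, there is a ball or a
dilated pancake $G_m\subset\R^{N+m}$ of volume $V$, centered in a slab of width $2r$, with
$P(G_m)\le P(E_m)$. Let $Vg_m(y)$ be the measure of its section at height $y$. Then $g_m$ is
even, nonincreasing in $|y|$, supported in $[-r,r]$, and $\int g_m=1$.

Let $n=N+m-1$ and $a=n(\omega_n/V)^{1/n}$. Since $\omega_n/\omega_m\sim(2\pi/m)^{(N-1)/2}$,
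we have $m\log(a/b)\to c_t$. Therefore,
\begin{equation}\label{gm}
\int_\R\sqrt{g_m^{2-2/n}+a^{-2}|g_m'|^2}=\frac{P(G_m)}{aV}
\le1+\frac{\mathcal E_t(u)-c_t+o(1)}m,
\end{equation}
where the integral includes the jumps of $g_m$. If $S=\sup g_m$, the square of the left hand
side is at least $S^{-2/n}+4S^2/a^2$. As $m/a^2\to t/2$, this gives $S^2\le C(1+|\log S|)$.
So the $g_m$ are uniformly bounded, and a subsequence converges a.e.\ to a probability
density $g_\infty$ supported in $[-r,r]$.

For $\xi\in C_c^1(\R)$ and $m$ large, the left hand side of \eqref{gm} is at least
$$ \int g_m^{1-1/n}\sqrt{1-\xi^2/a^2}+a^{-2}\int\xi'g_m. $$
We subtract $1$, multiply by $m$, and pass to the limit:
$$ -\int g_\infty\log g_\infty+\frac t2\int\Big(\xi'-\frac{\xi^2}2\Big)g_\infty
\le\mathcal E_t(u)-c_t. $$
Taking the supremum over $\xi$, we find that $v=\sqrt{g_\infty}$ belongs to $H^1(\R)$, hence
to $H^1_0(-r,r)$, and that $\mathcal E_t(v)\le\mathcal E_t(u)-c_t$. This proves \eqref{lsi}.
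\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $a=(ps-1)/(s-1)$, so that $a(ps)'=(a-1)p'=ps'$. We apply \eqref{sob} to $|u|^a$, with
$ps$ in place of $s$. By H\"older's inequality,
$$ \Lambda_{N,ps}\,r_\Omega^{\frac N{ps}-1}\,\|u\|_{ps'}\le a\|\nabla u\|_p. $$
It remains to use that $\|\nabla u\|_p^p=\int w|u|^p\le\|w\|_s\|u\|_{ps'}^p$.
\end{proof}

\section{Some applications to eigenvalue problems}\label{sapp}

Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta_pu=\lambda w|u|^{p-2}u$ in a
bounded convex domain, with $w\ge0$. The inequalities above give
\begin{equation}\label{eig}
\lambda_1\ge\Big(\frac{s-1}{ps-1}\,\Lambda_{N,ps}\Big)^p\frac1{r_\Omega^{\,p-N/s}\|w\|_s},
\qquad p\ge1,\quad \max\{1,N/p\}<s<\infty.
\end{equation}

\subsection{Optimality of the bounds}

\begin{proof}[Proof of Proposition \ref{opt}]
The function $I(V)V^{1/s-1}$ decreases on $(0,\omega_N]$ and tends to infinity with $V$, so
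its minimum is attained at some $V\ge\omega_N$. Let $\Omega$ be the interior of the dilated
pancake of inner radius $1$ and volume $V$, and let $w\equiv I(V)/V$. Then
$\|w\|_s=\Lambda_{N,s}$. By \eqref{sob}, $|Dv|(\R^N)\ge\int wv$ for all admissible $v$, with
equality for $v=\chi_\Omega$. Hence $\chi_\Omega$ is a solution, and equality holds in
Theorem \ref{lyap1}. Other inner radii are obtained by scaling.

For Theorem \ref{lyap2}, let $\Omega_j=(-j,j)^{N-1}\times(-r,r)$ with $j>r$. The minimum
$e_j$ of $\mathcal E_t$ over normalized functions in $H_0^1(\Omega_j)$ is attained at a
positive $u_j$. It solves $-\Delta u_j=w_ju_j$ with $tw_j=\log u_j^2+e_j$, so
$\int e^{tw_j}=e^{e_j}$. Testing with truncations of $v(x_N)e^{-|x'|^2/(2t)}$, we get
$\limsup e_j\le c_t+\gamma(t,r)$.
\end{proof}

\subsection{Comparison with other estimates}\

\medskip
{\bf Wills' inequality.} For $r=1$, inequality \eqref{wills} bounds $P(E)-|E|$ from below by
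a constant. By \eqref{asym}, the least value of this difference grows like
$|E|^{(N-2)/(N-1)}$. Since $I'=r(F)$ decreases from $N-1$ to $1$, the sharp bound is
strictly concave in the volume, whereas Bonnesen's planar bound is affine.

\medskip
{\bf Bounds involving the measure.} For $p=1$, the isoperimetric inequality gives
$\lambda_1\|w\|_s\ge N\omega_N^{1/N}|\Omega|^{1/s-1/N}$. On the boxes $\Omega_j$ this tends
to zero, while \eqref{eig} does not depend on $j$. For $j$ large the box contains the optimal
pancake, and \eqref{eig} is an equality when $w$ is its characteristic function.

\medskip
{\bf Hersch--Protter.} When $s\to\infty$, the constant in \eqref{eig} tends to $p^{-p}$, the
one given by Cheeger's inequality. So, for $p>1$ and nearly constant weights, the bounds in
\cite{He,Pr,Br1} are better.

\appendix

\section{Convex competitors}

\begin{prop}\label{convex}
Let $E$ be a bounded set of finite perimeter and positive measure, contained in a closed
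convex set $\Omega$. There is a convex body $C\subset\Omega$ with $|C|=|E|$ and
$P(C)\le P(E)$.
\end{prop}

For volumes above that of the Cheeger set of $\Omega$ this is known, see \cite{ACC}; for the
related question of Almgren, see \cite{DG}. We need all volumes, so we include a proof. We
look for the most concentrated set which lies below $E$ in the convex order. The
regularization comes from weak optimal transport \cite{GJ}, and the perimeter estimate is in
the spirit of \cite{DMSV}. We use two classical results.

\begin{itemize}
\item (Gromov, \cite{MS}.) If $W$ is a convex body, $0\le g\in BV(\R^N)$, and
$N'=N/(N-1)$, then $\int h_W(-Dg)\ge N|W|^{1/N}\|g\|_{N'}$.
\item (Strassen, \cite{St}.) If two compactly supported probability measures satisfy
$\int\chi\,d\mu_0\le\int\chi\,d\mu_1$ for all Lipschitz convex $\chi$, they are the laws of
random vectors with $\E[X_1|X_0]=X_0$.
\end{itemize}

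\begin{proof}
Let $B$ be an open ball containing $\overline E$, and let $\zeta$ be Lipschitz, with
$0<\zeta\le1$ in $B$ and $\zeta=0$ outside. For small $\delta>0$, let
$$ f=(1-2\delta)\,\chi_E*\eta_\delta+\delta\zeta^2,\qquad V=\int f=\omega_NR_0^N. $$
Then $0<f\le1-\delta$ in $B$, $f=0$ outside, and $\int_B|\nabla f|^2/f<\infty$. Fix $\ve>0$.
For a Lipschitz convex function $\phi$ on $\R^N$, define
$$ \tilde\phi(x)=\min_z\Big\{\phi(z)+\frac{|x-z|^2}{2\ve}\Big\},\qquad
\mathcal D(\phi)=\int f\phi+\int\Big(\frac{|x|^2}2+\tilde\phi\Big)_-, $$
where $a_-=\max\{-a,0\}$. Since $\tilde\phi\le\phi$ and $0\le f\le1$,
\begin{equation}\label{low}
\mathcal D(\phi)\ge-\frac12\int f|x|^2.
\end{equation}

\medskip
{\bf Step 1: a polyhedral minimizing sequence.} Given finitely many distinct slopes $y_j$,
and heights $b_j\in(-\infty,\infty]$ not all infinite, let
$$ \phi=\max_j(y_j\cdot x-b_j),\qquad
\psi_j=\frac{|x|^2}2+y_j\cdot x-b_j-\frac\ve2|y_j|^2,\qquad\psi=\max_j\psi_j, $$
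and $\mathcal D'=\int f\phi+\int\psi_-$. As $\psi\le|x|^2/2+\tilde\phi$, we have
$\mathcal D'\ge\mathcal D(\phi)$. In fact $\inf\mathcal D'=\inf\mathcal D$: given any
Lipschitz convex $\phi_0$, take $y_j=\nabla\tilde\phi_0(x_j)$ for a dense sequence $x_j$,
take the Legendre transform $b_j=\phi_0^*(y_j)$, and use monotone convergence.

For fixed slopes, $\mathcal D'\to\infty$ when $\min b_j\to\pm\infty$, so there are optimal
heights. Let $C=\{\psi<0\}$, $C_j=C\cap\{\psi=\psi_j\}$, and
$D_j=\{\phi=y_j\cdot x-b_j\}$. Differentiating in $b_j$, we get
\begin{equation}\label{mass}
|C_j|=\int_{D_j}f.
\end{equation}
We discard the indices with $|C_j|=0$; this does not change $\psi_-$ or $\phi|_B$. Let
$\phi_m$ be a sequence of such functions with $\mathcal D'\to\inf\mathcal D$.

We claim that their slopes are bounded. Below, $c$ does not depend on $m$. We have
$$ \int f\psi_++\int(1-f)\psi_-\le\mathcal D'+\frac12\int f|x|^2\le c. $$
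By convexity $\int\psi_-\ge V|\min\psi|/(N+1)$, so $\psi\ge|x-x_0|^2/2-c$, where $x_0$ is the
minimum point. The bound on $\int f\psi_+$ gives $|x_0|\le c$, and $C$ lies in a fixed ball.
By \eqref{mass}, the heights cancel in $\mathcal D'=\int f\phi-\int_C\psi$, and we find
$\sum_j|C_j|(\frac\ve2|y_j|^2-c|y_j|)\le c$. So $|y_i|\le c$ for some $i$. For any $j$, points
$x\in D_i\cap B$ and $x'\in C_j$ satisfy
$$ \frac\ve2\big(|y_j|^2-|y_i|^2\big)\le(y_j-y_i)\cdot(x'-x), $$
and the claim follows. Since $\int f\phi_m$ is bounded too, a subsequence of $\phi_m$
converges locally uniformly to a minimizer of $\mathcal D$.

\medskip
{\bf Step 2: a vector field.} To a convex function $\phi$ we associate
$$ Z=\frac{x+(1+\ve)\nabla\phi}R,\qquad
R^2=(1+\ve)|\nabla\phi|^2+2(x\cdot\nabla\phi-\phi). $$
Take first $\phi=\phi_m$. Then $R$ is a constant $R_j$ on $D_j$, and
$\{\psi_j<0\}=B(-y_j,R_j)$ contains $C$, so $R_j\ge R_0$. Let $F_{ij}$ be a common facet of
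$D_j$ and $D_i$, with normal $n=(y_i-y_j)/|y_i-y_j|$. The hyperplane $\{\psi_i=\psi_j\}$
separates $C_j$ from $C_i$, so it meets $C$, and it contains a point $x'$ of both spheres.
Let $\nu_j=(x'+y_j)/R_j$ and $\nu_i=(x'+y_i)/R_i$, which are unit vectors. For $x\in F_{ij}$
we have $x'\cdot n=(x+\frac\ve2(y_i+y_j))\cdot n$. Hence, the traces of $Z$ satisfy
\begin{equation}\label{traces}
Z_j\cdot n=\nu_j\cdot n-\frac{\ve|y_i-y_j|}{2R_j},\qquad
Z_i\cdot n=\nu_i\cdot n+\frac{\ve|y_i-y_j|}{2R_i}.
\end{equation}
Now $(\nu_i-\nu_j)\cdot(y_i-y_j)=(R_i+R_j)(1-\nu_i\cdot\nu_j)\ge0$, and $\dv Z=N/R_j$ inside
$D_j$. Therefore $\dv Z\ge0$ as a measure.

We apply Gromov's inequality to $g=f\chi_{D_j}$ and $W=(\overline{C_j}+y_j)/R_j$. Here
$h_W\le1$ on the unit sphere and $h_W(n)\le\nu_j\cdot n$. By \eqref{mass} and $f\le1$,
$$ \frac N{R_j}\int_{D_j}f^{N'}\le\int_{D_j}|\nabla f|+\sum_i\int_{F_{ij}}f\,\nu_j\cdot n. $$
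We insert \eqref{traces}, use the divergence theorem for $fZ$ on $D_j$, and sum over $j$.
Since $\sum_{i<j}|y_i-y_j|\int_{F_{ij}}f=-\int\nabla f\cdot\nabla\phi$, we obtain
\begin{equation}\label{upper}
-\int Z\cdot\nabla f\le\int|\nabla f|+\frac N{R_0}\int(f-f^{N'})
+\frac\ve{R_0}\int|\nabla f||\nabla\phi|.
\end{equation}

From now on, $\phi$ is the minimizer of Step 1. The gradients $\nabla\phi_m$ converge
boundedly a.e., so $R\ge R_0$, $\dv Z\ge0$ and \eqref{upper} remain true. The field $Z$ is
locally $BV$. With $D^2\phi$ the Alexandrov Hessian, $\nabla R=D^2\phi\,Z$ a.e., so the
absolutely continuous part of $\dv Z$ is at least
$$ G=\frac1R\big(N+\tr D^2\phi-D^2\phi(Z,Z)\big). $$
The singular part is nonnegative, and thus
\begin{equation}\label{ac}
\int fG\le-\int Z\cdot\nabla f.
\end{equation}

\medskip
{\bf Step 3: a martingale.} Let $\psi=|x|^2/2+\tilde\phi$ and $C=\{\psi<0\}$. Recall that
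$\tilde\phi$ is $C^{1,1}$, and that with $y=\nabla\tilde\phi(x)$ the minimum defining it is
attained at $J=x-\ve y$, where $y\in\partial\phi(J)$. Differentiating
$\mathcal D(\phi+t\chi)$ at $t=0^+$, we get
\begin{equation}\label{order}
\int_C\chi(J)\le\int f\chi
\end{equation}
for all Lipschitz convex $\chi$, and also for $\chi=-\phi$. In particular $|C|=V$ and
$\int_C\phi(J)=\int f\phi$. So $\mathcal D(\phi)=-\frac12\int_C(|x|^2+\ve|y|^2)$, and by
\eqref{low},
\begin{equation}\label{energy}
\int_C\big(|x|^2+\ve|y|^2\big)\le\int f|x|^2.
\end{equation}

By Strassen's theorem there are random vectors $Y$, uniform on $C$, and $X$, with density
$f/V$, such that $\E[X|Y]=J$. Here and below $J$ and $y$ are evaluated at $Y$. As
$\E\phi(X)=\E\phi(J)$, almost surely $\phi(X)=\phi(J)+y\cdot(X-J)$. Also, $\phi$ is almost
surely twice differentiable at $X$. Hence,
\begin{equation}\label{face}
\nabla\phi(X)=y,\qquad D^2\phi(X)(X-J)=0.
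\end{equation}

Let us show that
\begin{equation}\label{hess}
D^2\tilde\phi(Y)\le\E[D^2\phi(X)|Y]
\end{equation}
as quadratic forms. Let $S_\lambda$ be the event that
$\phi(X+\eta)\le\phi(X)+y\cdot\eta+\lambda|\eta|^2$ for all $\eta$. Its conditional
probability $\pi_\lambda$ given $Y$ increases to $1$ as $\lambda\to\infty$. Where
$\pi_\lambda>0$, put $\Xi=\xi\chi_{S_\lambda}/\pi_\lambda$ for $\xi\in\R^N$. By Jensen's
inequality,
$$ \tilde\phi(Y+\xi)-\tilde\phi(Y)\le\phi(J+\xi)-\phi(J)\le\E[\phi(X+\Xi)-\phi(X)\,|\,Y]. $$
We expand to second order in $\xi$, by dominated convergence. The linear terms agree, so
$D^2\tilde\phi(Y)\le\pi_\lambda^{-2}\E[D^2\phi(X)|Y]$, and \eqref{hess} follows.

\medskip
{\bf Step 4: conclusion.} On $\overline C$, let $\tilde R^2=|\nabla\psi|^2-2\psi$ and
$\tilde Z=\nabla\psi/\tilde R$. This field is Lipschitz, $|\tilde Z|\le1$, and it is the outer
normal on $\partial C$. Moreover,
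$$ \dv\tilde Z=\frac1{\tilde R}
\Big(N+\tr\big[(\mathrm{Id}-\tilde Z\otimes\tilde Z)D^2\tilde\phi\big]\Big). $$
Both $\tilde R(Y)^2$ and $R(X)^2$ are equal to $(1+\ve)|y|^2+2\phi^*(y)$, and
$Z(X)-\tilde Z(Y)$ is a multiple of $X-J$. So \eqref{face} and \eqref{hess} give
$\dv\tilde Z(Y)\le\E[G(X)|Y]$. Therefore $P(C)=\int_C\dv\tilde Z\le\int fG$.

By \eqref{face} and \eqref{energy}, $\ve\int f|\nabla\phi|^2\le\int f|x|^2$. From
\eqref{ac}, \eqref{upper}, and the Cauchy--Schwarz inequality, we conclude that
$$ P(C)\le\int|\nabla f|+\frac N{R_0}\int(f-f^{N'})+c_f\sqrt\ve. $$
Similarly, \eqref{order} gives
$$ \int_C\operatorname{dist}(x,\Omega)\le\int f\operatorname{dist}(x,\Omega)+c_f\sqrt\ve, $$
where $c_f$ does not depend on $\ve$. By \eqref{energy}, the convex sets $C$ have bounded
second moments, and their volumes tend to $|E|$, so they stay in a fixed ball. We let
$\ve\to0$ and then $\delta\to0$. Then $f\to\chi_E$ in $L^1$ and $\int|\nabla f|\to P(E)$, and
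Blaschke's selection theorem provides the required convex body.
\end{proof}

\end{document}
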